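\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\sol}{\textsf{sol}}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\lca}{lca}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{Tight Bounds for Approximate Distance and Shortest-Path Oracles
on Fault-Tolerant Geometric Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $f$-fault-tolerant Euclidean $t$-spanner with $n$ vertices in
$\mathbb R^d$ and $m$ edges, and let $d$, $t$ and $\eps>0$ be constants.
We give a deterministic data structure of size $O(fn)$, built in
$O(m+n\log n)$ time, that returns a $(1+\eps)$-approximate distance between two
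vertices of $G-F$ in $O(|F|^2+1)$ time for any set $F$ of at most $f$ failed
vertices. A second structure of size $O(fn)$ reports a corresponding path with
$\sol$ vertices in $O(|F|^2+\sol)$ time. The previous oracles, due to Cho, Shin
and Oh, have size exponential in $f$ and superlinear in $n$, and their query times
are $O(f^4)$ and $O(f^4\log^2n\log\log n+f\cdot\sol)$.
We also prove that whenever $1+\eps<t$, a distance oracle needs
$\Omega(fn\log(n/f))$ bits, and that under the OMv conjecture it needs
$f^{2-o(1)}$ query time.
\end{abstract}

\section{Introduction}
A routing service answers many shortest-path queries on one large network, so it
pays to preprocess the network into a \emph{distance oracle} or a
\emph{shortest-path oracle}. Junctions and stations close from time to time, and
the oracle should remain usable without being rebuilt. In the
\emph{fault-tolerant} setting, a query therefore consists of two vertices $s,s'$
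and a set $F$ of at most $f$ failed vertices, and it asks for a short route from
$s$ to $s'$ in $G-F$.

For general graphs, the known accurate oracles are large. The
$(1+\eps)$-approximate oracle of Duan, Gu and Ren~\cite{DGR} has size more than
quadratic in $n$ and exponential in $f$. The recent oracle of Long~\cite{Long} has
size $\tilde O(f^2n^{1+1/\ell})$ for a parameter $\ell\ge1$, but its stretch is
$O(\ell^6)$ and it spends $\tilde O(f^5n^{1/\ell})$ time on a failure set.

\paragraph{Theoretical model.}
Let $G=(V,E)$ be a simple graph on $n$ points of $\mathbb R^d$ with $m$ edges, each
weighted by its Euclidean length. It is an \emph{$f$-fault-tolerant Euclidean
$t$-spanner} if $d_{G-F}(u,v)\le t|uv|$ for all $F\subset V$ with $|F|\le f$ and
all $u,v\in V\setminus F$. Cho, Shin and Oh~\cite{CSO} proposed these graphs as a
model of vulnerable road networks, and gave the first $(1+\eps)$-approximate
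oracles for them of size near-linear in $n$. To our knowledge, their bounds have
not been improved since. Their sizes and construction times contain the factor
$\exp(O(f\log(tf/\eps)))$, and they remark that the exponential dependence seems
difficult to remove.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\resizebox{\textwidth}{!}{
\begin{tabular}{l|l||c|c|c}
\hline
\multicolumn{2}{c||}{} & \textbf{Space} & \textbf{Construction time} & \textbf{Query time}\\
\hline
\textbf{Distance} & \cite{CSO} & $\Phi\cdot n\log n$ & $\Phi\cdot n\log^2n$ & $O(f^4)$\\
 & Theorem~\ref{thm:dist} & $O(fn)$ & $O(m+n\log n)$ & $O(|F|^2+1)$\\
 & Theorem~\ref{thm:lower} & $\Omega(fn\log(n/f))$ bits & & $f^{2-o(1)}$ under OMv\\
\hline
\textbf{Path} & \cite{CSO} & $\Phi\cdot n\log^2n\log\log n$ & $\Phi\cdot n^2\log^2n$
 & $O(f^4\log^2n\log\log n+f\cdot\sol)$\\
 & Theorem~\ref{thm:path}(a) & $O(fn)$ & $O(m+n\log n)+T_0$ & $O(|F|^2+\sol)$\\
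 & Theorem~\ref{thm:path}(b) & $O(fn+n\log n)$ & $O(n^2\log n)$ & $O(|F|^2+\sol)$\\
\hline
\end{tabular}}
\caption{\small Bounds for constant $d,t,\eps$. Here $\Phi=\exp(O(f\log(tf/\eps)))$,
$\sol$ counts the vertices of the output, and $T_0$ is the time to build the
failure-free oracle of~\cite{CCLST}.}
\label{table}
\end{table}

\paragraph{Our result.}
We remove the exponential factor and improve the query times; see
Table~\ref{table}. The size $O(fn)$ is optimal for $f\le n^{1-\Omega(1)}$. The
exponent of $f$ in the distance query time is optimal under the online
matrix-vector multiplication (OMv) conjecture. Both lower bounds hold whenever
$1+\eps<t$. In the remaining range, $t|ss'|$ is already a valid answer. We make no
assumption on the number of edges or the spread of the points.

For fixed $d$, the hidden factors in the size and query time of our distance oracle
are polynomial in $t/\eps$. The distance query time $O(t^8f^4)$ of~\cite{CSO} does
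not depend on $\eps$, and we do not match this feature. As in~\cite{CSO}, a
reported path is a concatenation of subpaths and may repeat vertices, which $\sol$
counts with multiplicity.

The improvement rests on three ideas. First, we group the edges into
\emph{bundles} of geometrically interchangeable edges. A surviving edge of a bundle
is found in time about the \emph{product} of the numbers of failures at its two
ends, and these products sum to $O(|F|^2)$ over all scales. Second, we skip over
isolated clusters of failures and charge the error to the empty space around them.
This gives a query graph with $O(|F|+1)$ vertices. Third, we recover a path by
recursing into the skipped clusters. The recursion can be deep, but all except
$O(|F|+1)$ of its steps take constant time.

\paragraph{Related work.}
Without failures, Gudmundsson et al.~\cite{GLNS} gave a distance oracle for
Euclidean spanners, and Oh~\cite{Oh} gave a path-reporting one. Linear size was
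reached by Har-Peled and Mendel~\cite{HM} for distances in doubling metrics, and by
Chang et al.~\cite{CCLST} for paths in doubling graphs. Fault-tolerant geometric
spanners are constructed in~\cite{LNS,LST}, among others. Kahalon et
al.~\cite{KLMS} navigate under failures in a spanner of their own design, whereas
our graph is given.

Abraham et al.~\cite{ACGP} gave $(1+\eps)$-approximate distance labels under
failures, with query time $O(|F|^2\log n)$, for \emph{unweighted} graphs of bounded
doubling dimension. We borrow their idea of sampling the graph more finely near the
failures. Long edges ending near a failure, our main difficulty, do not occur in
their setting. From~\cite{CSO} we take the plan of building a small \emph{kernel}
out of safe paths and of shortcuts justified by fault tolerance. Replacing the edges
between two well-separated sets by a few of them is a standard
technique~\cite{CK,LNS,GNS}.

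\section{Preliminaries}
We assume $0<\eps\le1$ and $1\le f\le n-2$. Every vertex then has degree more than
$f$, so $fn\le2m$. The $O$-notation hides factors depending only on $d,t,\eps$. We
fix
\[
\eta=\frac{\eps}{100t},\qquad \beta=\frac1{20},\qquad K=\frac{40}{\eta^2}.
\]
The closed Euclidean ball with center $x$ and radius $r$ is $\ball(x,r)$, and the
weight of a path $\pi$ is $|\pi|$. For a query $(s,s',F)$, we let $k=|F|+1$ and
assume that $s\ne s'$ and $s,s'\notin F$. A vertex or an edge is \emph{live} if it
belongs to $G-F$.

We use the real RAM. As usual for compressed quadtrees, the smallest grid cell
containing two points can be found in constant time; only the preprocessing needs
this. A query marks $F$ in a scratch array and removes all its marks when it ends.

\subsection{Tools}
\paragraph{Shifted trees.}
We identify a node of a rooted tree with its set of leaves. The next lemma is a
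variant of the shifted quadtrees in~\cite{CHJ}.

\begin{lemma}\label{lem:trees}
In $O(n\log n)$ time, we can build $\tau=O(1)$ rooted trees with leaf set $V$, whose
internal nodes have between $2$ and $\Delta=O(1)$ children, with the following
property. For any distinct $x,y\in V$, in one of the trees the node $z=\lca(x,y)$
contains $V\cap\ball(x,K|xy|)$, and every child of $z$ has diameter at most
$|xy|/K$.
\end{lemma}
\begin{proof}
Scale and translate so that $V\subset[1/2,1)^d$ has diameter at most $1/(12K)$. Let
$h=\lceil\log_2(12\sqrt dK^2)\rceil$. A cell of level $i$ is a half-open grid cube
of side $2^{-i}$. We build one tree for each shift of the grids by a vector in
$\{0,1/3\}^d$ and each residue modulo $h$. Its internal nodes are the cells whose
level $i$ has this residue and which have at least two nonempty subcells of level
$i+h$. Thus $\tau=2^dh$ and $\Delta=2^{hd}$. Each tree is obtained by contracting
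edges of a compressed quadtree, which takes $O(n\log n)$ time to
build~\cite[Chapter~2]{HP}.

Choose $i\ge0$ with $6K|xy|<2^{-i}\le12K|xy|$. In each coordinate, the level-$i$
boundaries for the shifts $0$ and $1/3$ are at least $2^{-i}/3$ apart, so an
interval of length $2K|xy|$ avoids one of the two families. Hence, for some shift,
$\ball(x,K|xy|)$ lies in one cell of level $i$. Its subcells of level $i+h$ have
diameter at most $|xy|/K$. They separate $x$ from $y$, so the cell is $\lca(x,y)$ in
the tree for the residue of $i$.
\end{proof}

We preprocess the trees for constant-time $\lca$ and ancestor queries~\cite{HT}, and
fix a \emph{representative} $\rep(A)\in A$ for each node $A$. For distinct children
$A,B$ of a node, the \emph{bundle} $E(A,B)$ is the set of edges of $G$ between $A$
and $B$. There are $O(n)$ bundles. An edge lies in one bundle per tree, so all
bundles are computed in $O(m)$ time.

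\paragraph{Substitutes.}
A \emph{$\xi$-substitute} of a live edge $pq$ is a weighted edge $p'q'$, not
necessarily in $G$, with live endpoints, with $|pp'|,|qq'|\le\xi|pq|$, and with
weight at most $(1+4t\xi)|pq|$. If $pq\in E(A,B)$ and both $A$ and $B$ have diameter
at most $\xi|pq|$, then every live edge of $E(A,B)$ is a $\xi$-substitute of $pq$.

\begin{lemma}\label{lem:subst}
Let $\xi\le1/(8t)$, and let $G'$ be a weighted graph on $V\setminus F$ containing a
$\xi$-substitute of every live edge. Then $d_{G'}\le(1+8t\xi)\,d_{G-F}$.
\end{lemma}
\begin{proof}
We show $d_{G'}(p,q)\le(1+8t\xi)|pq|$ for live edges $pq$ by induction on $|pq|$.
Let $p'q'$ be a substitute. A shortest path from $p$ to $p'$ in $G-F$ has length at
most $t\xi|pq|<|pq|$, so the hypothesis applies to its edges and gives
$d_{G'}(p,p')\le2t\xi|pq|$. The same holds for $q$ and $q'$. Adding the weight of
$p'q'$ gives the bound.
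\end{proof}

\paragraph{Failure-free oracles.}
We use two known results, each valid for every constant $\eps'\in(0,1)$. A Euclidean
spanner with $O(n)$ edges and constant stretch can be preprocessed in $O(n\log n)$
time to answer $(1+\eps')$-approximate distance queries in constant
time~\cite{GLNS}. A weighted graph of constant doubling dimension has an oracle of
size $O(n)$ that reports a $(1+\eps')$-approximate shortest path in time linear in
its number of vertices~\cite[Theorem~1.6]{CCLST}.

\begin{lemma}\label{lem:static}
A structure of size $O(n)$, built in $O(m+n\log n)$ time, evaluates in constant time
a symmetric function $D$ with $d_G\le D\le(1+\eta)d_G$. A path $P(u,v)$ in $G$ of
length at most $D(u,v)$ can be reported in time linear in its number of vertices,
using either \textup{(a)} the oracle of~\cite{CCLST}, of size $O(n)$, or
\textup{(b)} a structure of size $O(n\log n)$ built in $O(n^2\log n)$ time.
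\end{lemma}
\begin{proof}
Note that $t/K\le\eta/4000$. Let $G_0$ consist of one edge from each nonempty
bundle. It has $O(n)$ edges, and $d_{G_0}\le(1+8t/K)d_G$ by Lemmas~\ref{lem:trees}
and~\ref{lem:subst} with $F=\emptyset$. Apply~\cite{GLNS} to $G_0$ with
$\eps'=\eta/20$. For the representatives $a,b$ of any two siblings, round the
estimate up to an integer multiple of $\eta|ab|/20$ and store this integer. Then
discard the oracle. The stored values $D_0(a,b)$ lie between $d_G(a,b)$ and
$(1+\eta/8)d_G(a,b)$.

Given $u\ne v$ and a tree, let $a,b$ represent the children of $\lca(u,v)$ that
contain $u,v$. Let $D_1(u,v)$ be the minimum of $t|ua|+D_0(a,b)+t|bv|$ over all
trees. Then $D_1\ge d_G$. In the tree of Lemma~\ref{lem:trees} we have
$|ua|,|bv|\le|uv|/K$, so
\[
D_1\le\bigl((1+\eta/8)(1+2t/K)+2t/K\bigr)d_G\le(1+\eta/5)d_G .
\]
Set $D=(1+\eta/5)D_1$ and $D(u,u)=0$. It remains to report paths of stretch
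$1+\eta/5$. Since $|uv|\le d_G(u,v)\le t|uv|$, the graph $G$ has constant doubling
dimension, which gives (a).

For (b), we neglect very short edges, as in~\cite{GLNS,CSO}. Consider a node whose
cell has side $\sigma$, and representatives $a,b$ of two of its children with
$|ab|\ge\sigma/(24K)$. Compute a shortest path from $a$ to $b$ in $G_0$ by
Dijkstra's algorithm, and store only its edges longer than $\eta|ab|/(20n^2)$. When
reporting it, fill each gap with the path in a minimum spanning tree of $G_0$. Such a
path has no edge above this threshold, so the at most $n$ gaps add at most
$\eta|ab|/20$ to the length. An edge $e$ is stored at a cell only if
$\sigma=\Omega(|e|)$, $\sigma=O(n^2|e|)$, and the cell is within distance
$O(\sigma)$ of $e$. Hence it is stored $O(\log n)$ times.

To answer a query $(u,v)$, choose a tree in which the path from $a$ to $b$ is stored
and $|ua|,|bv|\le|uv|/K$. The tree in the proof of Lemma~\ref{lem:trees} qualifies,
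as $\sigma\le12K|uv|\le24K|ab|$. Report this path, which has at least one edge, and
recurse on $(u,a)$ and $(b,v)$. By induction, the stretch is at most
$(1+8t/K+\eta/20)(1+2t/K)+4t/K\le1+\eta/5$.
\end{proof}

\paragraph{Organization.}
Section~\ref{sec:bundle} shows how to find live edges in bundles.
Sections~\ref{sec:kernel} and~\ref{sec:correct} construct and analyze the kernel.
Section~\ref{sec:oracles} derives the two oracles, and Section~\ref{sec:lower}
proves the lower bounds.

\section{Bundle Data Structure}\label{sec:bundle}
\subsection{Construction of the Lists}
Fix a bundle $E(A,B)$. An \emph{$(i,j)$-list} of a set $E'\subseteq E(A,B)$ is a
subset of at most $2ij$ edges that contains a live edge whenever $E'$ does,
provided that $|F\cap A|<i$ and $|F\cap B|<j$. We obtain one by a two-sided version
of the usual degree rule for vertex cover.

\begin{lemma}\label{lem:list}
An $(i,j)$-list of $E'$ can be computed in $O(|E'|+1)$ time.
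\end{lemma}
\begin{proof}
Scan $E'$, and keep an edge $ab$ with $a\in A$ and $b\in B$ if $a$ has fewer than
$j$ kept edges and $b$ has fewer than $i$. Stop once $2ij$ edges are kept. The
failures destroy at most $(i-1)j+(j-1)i<2ij$ kept edges, so we are done if this
limit is reached. Otherwise, suppose that a live edge $ab$ was rejected. Then $a$
has $j$ kept edges to distinct vertices of $B$, or $b$ has $i$ kept edges to
distinct vertices of $A$. One of them is live.
\end{proof}

Write $\bar A=\min\{|A|,f\}$. Let $i^*$ and $j^*$ be the smallest powers of two
exceeding $\bar A$ and $\bar B$. We store an $(i,j)$-list of $E(A,B)$ for all powers
of two $1\le i\le i^*$ and $1\le j\le j^*$. The $(i^*,j^*)$-list is computed from
the bundle, and every other list from the $(2i,j)$-list or the $(i,2j)$-list. This
takes $O(\bar A\bar B)$ space and $O(|E(A,B)|+\bar A\bar B)$ time.

For path queries, we also store two \emph{probes} for each \emph{ordered} pair
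$(A,B)$ with a nonempty bundle. The first is an arbitrary edge $a_0b_0$ of the
bundle, with $a_0\in A$. The second is an edge $a_1b_1$ of the bundle whose endpoint
$a_1\in A$ is farthest from $a_0$. The bundles themselves are then discarded.

\begin{lemma}\label{lem:size}
The lists and probes have total size $O(fn)$ and are built in $O(m)$ time.
\end{lemma}
\begin{proof}
Fix a tree and order its leaves from left to right. Let $A$ precede $B$ among the
children of $z$. Then $\bar A\bar B$ counts the pairs $(x,y)$ in which $x$ is one of
the last $\bar A$ leaves of $A$ and $y$ is one of the first $\bar B$ leaves after
$A$. The positions of $x$ and $y$ differ by less than $2f$, and the tree has at most
$2fn$ such pairs. A pair determines $z=\lca(x,y)$ and $A$, so it is counted at most
$\Delta$ times. Thus $\sum\bar A\bar B\le2\tau\Delta fn$ over all trees. The time is
$O(m+fn)=O(m)$.
\end{proof}

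\subsection{Computation of the Survivors}
To \emph{evaluate} a node, we find one live edge, called the \emph{survivor}, in
each bundle between its children that has a live edge. The result is remembered until
the query ends, so no node is evaluated twice.

\begin{lemma}\label{lem:eval}
Any $O(k)$ nodes can be evaluated in $O(k^2)$ time in total.
\end{lemma}
\begin{proof}
For a node $z$, compute $k_A=|F\cap A|$ for all children $A$ in $O(k)$ time. For each
bundle $E(A,B)$, scan the $(i,j)$-list for the smallest powers of two $i>k_A$ and
$j>k_B$. This takes $O((k_A+1)(k_B+1))$ time. The sum over the bundles of $z$ is
$O(k+N_z)$, where $N_z$ is the number of pairs of failed vertices with lowest common
ancestor $z$. Finally, $\sum_zN_z\le\tau k^2$.
\end{proof}

\section{Kernel Oracle}\label{sec:kernel}
Path queries will need kernels that take only the nearby failures into account. We
therefore define an \emph{instance} as a triple $(u,v,X)$, where $u,v$ are distinct
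live vertices and
\[
F\cap\ball(u,3t|uv|)\subseteq X\subseteq F .
\]
We call $u$ and $v$ its \emph{terminals}. The query $(s,s',F)$ is an instance.

\subsection{Centers and Holes}
We choose a set $C$ of \emph{centers} from a candidate set $Y\subseteq X$. At any
time, $r(c)$ denotes the distance from a center $c$ to the nearest other center.
Start with $C=\{u,v\}$. While some $y\in Y$ satisfies $|yc|>\eta r(c)/8$ for all
$c\in C$, add $y$ to $C$. Only the center nearest to $y$ can violate this condition.
By maintaining nearest centers, the selection takes $O((|Y|+1)|C|)$ time.

For the final set $C$, the \emph{core} of $c$ is $\ball(c,\eta r(c)/4)$, and its
\emph{hole} is $Z(c)=\ball(c,2\eta r(c))$. The open balls of radius $r(c)/2$ around
the centers are pairwise disjoint, and hence so are the holes. We require that the
cores cover $X$, which is automatic for $Y=X$. Define
\[
\mu(p)=\min_{c\in C}\max\{|pc|,\eta r(c)\},\qquad
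\varphi(p)=\min_{c\in C}\bigl(|pc|-\eta r(c)/4\bigr).
\]
Both functions are $1$-Lipschitz. The value $\mu(p)$ is the scale at which the
kernel describes $G$ near $p$, and $\varphi(p)$ is a lower bound on the distance
from $p$ to $X$.

A tree node is \emph{selected} if it is the lowest common ancestor of two distinct
centers. Each tree has fewer than $|C|$ selected nodes. They nevertheless cover
every scale that we need.

\begin{lemma}\label{lem:gap}
If $c\in C$ and $r(c)\le\rho<|uv|/2$, then some center $y$ satisfies
$\eta\rho/17<|cy|\le\rho$.
\end{lemma}
\begin{proof}
Otherwise, $S=C\cap\ball(c,\rho)$ lies in $\ball(c,\eta\rho/17)$. It has at least two
elements and does not contain both $u$ and $v$. Let $y_1,y_2$ be its first two
elements to enter $C$. Then $y_2$ was added by the selection rule. Just before
that, all centers except $y_1$ were outside $\ball(c,\rho)$, so
$r(y_1)>16\rho/17$. The rule gives $|y_1y_2|>2\eta\rho/17$, a contradiction.
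\end{proof}

\begin{lemma}\label{lem:resolve}
Let $p\in V$ with $|up|\le2t|uv|$, and let $\beta\mu(p)\le\lambda\le2t|uv|$. Then
some selected node contains $V\cap\ball(p,\lambda)$, and all its children have
diameter at most $\eta\lambda$.
\end{lemma}
\begin{proof}
Let $c$ attain $\mu(p)$, and put $\rho=\lambda/(\beta\eta)$. Then $r(c)\le\rho$,
$|pc|\le\eta\rho$, and $2\rho/K=\eta\lambda$. If $\rho<|uv|/2$, take $y$ from
Lemma~\ref{lem:gap}. We have
$\ball(p,\lambda)\subseteq\ball(c,2\eta\rho)\subseteq\ball(c,34|cy|)$ and
$|cy|/K\le\eta\lambda$, so Lemma~\ref{lem:trees} for $(c,y)$ gives the node.
Otherwise, $|uv|/K\le\eta\lambda$ and $\ball(p,\lambda)\subseteq\ball(u,4t|uv|)$, so
Lemma~\ref{lem:trees} for $(u,v)$ gives it.
\end{proof}

\subsection{Kernel Query}
\begin{definition}\label{def:link}
A \emph{link} is a weighted edge between two live vertices, together with a path
between them in $G-X$ whose length is at most the weight. A set $\Lambda$ of links
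is \emph{complete} if it contains an $\eta$-substitute of every live edge $pq$ with
$|up|,|uq|\le2t|uv|$ and $\beta\mu(p)\le|pq|\le2t|uv|$.
\end{definition}

Let $\Lambda_0$ be the set of survivors of all selected nodes. It is complete.
Indeed, Lemma~\ref{lem:resolve} with $\lambda=|pq|$ places $p$ and $q$ in two
distinct children of a selected node, both of diameter at most $\eta|pq|$.

For a set $\Lambda$ of links, the \emph{kernel} $H(\Lambda)$ is the following
multigraph. Its vertices are $u$, $v$, the endpoints of the links, and the live
representatives of the children of the selected nodes. It has three kinds of edges:
\begin{itemize}
\item the links of $\Lambda$;
\item a \emph{safe edge} $ab$ of weight $D(a,b)$ whenever
$D(a,b)<\max\{\varphi(a),\varphi(b)\}$;
\item a \emph{jump} $ab$ of weight $8t\eta r(c)$ whenever $a$ and $b$ lie in the same
hole $Z(c)$.
\end{itemize}
For a safe edge $ab$, every path between $a$ and $b$ of length at most $D(a,b)$
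avoids $X$. A jump $ab$ has weight at least $2t|ab|$. In particular, every edge $ab$
of the kernel has weight at least $|ab|$. If $|\Lambda|=O(|C|)$, then the kernel has
$O(|C|)$ vertices, and given $\Lambda$ we can build it and run Dijkstra's algorithm
on it in $O(|C|^2)$ time.

\begin{lemma}\label{lem:kernel}
If $\Lambda$ is complete, then $d_{H(\Lambda)}(u,v)\le(1+\eps)\,d_{G-F}(u,v)$.
\end{lemma}

\section{Correctness of the Kernel}\label{sec:correct}
This section proves Lemma~\ref{lem:kernel}. Write $H=H(\Lambda)$. Let $G'$ consist
of the links and of those live edges that have no $\eta$-substitute in $\Lambda$.
Let $\pi$ be a shortest path from $u$ to $v$ in $G'$, and let $L=|\pi|$. An edge is
its own substitute, so Lemma~\ref{lem:subst} gives
\begin{equation}\label{eq:L}
L\le(1+8t\eta)\,d_{G-F}(u,v)\le2t|uv| .
\end{equation}
Note that $d_{G'}\ge d_G$. Every vertex $p$ of $\pi$ thus has $|up|\le2t|uv|$, and
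also $\mu(p)\le2t|uv|$ because $r(u)\le|uv|$.

The edge of $\pi$ leaving $p$ is \emph{long} if its weight is at least
$\beta\mu(p)$, and \emph{short} otherwise. By completeness, every long edge is a
link. We give each vertex $p$ of $\pi$ an \emph{anchor} $\hat p$ with
$|p\hat p|\le\eta\beta\mu(p)$. If $p\in V(H)$, then $\hat p=p$. Otherwise, apply
Lemma~\ref{lem:resolve} with $\lambda=\beta\mu(p)$, and let $\hat p$ be the
representative of the child containing $p$. An anchor belongs to $H$ if it is live.

We cut $\pi$ into pieces $\pi[p,q]$, starting from $p=u$ and using the first rule
that applies.
\begin{enumerate}
\item \emph{Hole piece.} If $p\in\ball(c,\eta r(c))$ for a center $c$, and $p$ is not
the last vertex of $\pi$ in this ball, then $q$ is that last vertex.
\item \emph{Link piece.} If the edge leaving $p$ is long, the piece is this edge.
\item \emph{Free piece.} Otherwise, $q$ is the first vertex after $p$ such that
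$q=v$, or the edge leaving $q$ is long, or $|\pi[p,q]|\ge\beta\mu(p)$.
\end{enumerate}
A link piece is an edge of $H$. The next two claims handle the other pieces.

\begin{claim}\label{cl:free}
For a free piece $\pi[p,q]$, we have $q\ne v$ and $\hat p,\hat q\in V(H)$, and
\[
d_H(\hat p,\hat q)\le(1+\eta)\,|\pi[p,q]|+4t\eta\beta\mu(p).
\]
Moreover, the sum of $\beta\mu(p)$ over all free pieces is at most $3L$.
\end{claim}
\begin{proof}
Write $\mu=\mu(p)$ and $\ell=|\pi[p,q]|$. Suppose that $p\in\ball(c,\eta r(c))$.
Since rule~1 does not apply, the next vertex is outside this ball. The edge to it is
short, so its weight is less than $\beta\mu\le\beta\eta r(c)$. Hence
$|pc|\ge\eta r(c)/2$ holds for every center $c$, and therefore
\[
\varphi(p)\ge\min_{c}|pc|/2\ge\mu/4 .
\]
Before its last edge, the piece has weight less than $\beta\mu$. That edge is short,
so its weight is at most $\beta(1+\beta)\mu$. Thus $\ell\le3\beta\mu$ and
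$\mu/2\le\mu(q)\le2\mu$. It follows that $q$, $\hat p$ and $\hat q$ are within
distance $4\beta\mu=\mu/5$ of $p$. They lie in $\ball(u,3t|uv|)$, and $\varphi$ is
positive at each of them. So both anchors are live, and $q\neq v$ because
$\varphi(v)<0$. Since $|p\hat p|+|q\hat q|\le3\eta\beta\mu$, we have
\[
D(\hat p,\hat q)\le(1+\eta)(\ell+3t\eta\beta\mu)\le(1+\eta)\ell+4t\eta\beta\mu
\le\mu/5<\mu/4-\eta\beta\mu\le\varphi(\hat p).
\]
Hence the anchors coincide or are joined by a safe edge of the claimed weight.

Finally, either $\ell\ge\beta\mu$, or the edge leaving $q$ is long and has weight at
least $\beta\mu/2$. Pieces of the first kind contribute at most $L$ to the sum, and
pieces of the second kind at most $2L$.
\end{proof}

\begin{claim}\label{cl:hole}
For a hole piece $\pi[p,q]$, we have $\hat p,\hat q\in V(H)$. The sum of
$d_H(\hat p,\hat q)$ over all hole pieces is at most $32t\eta L$.
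\end{claim}
\begin{proof}
Two hole pieces are never consecutive. So each of $p,q$ is a terminal or an endpoint
of a link piece or a free piece, and its anchor is in $H$. Let $c$ be the center of
the piece. As $\mu(p),\mu(q)\le\eta r(c)$, both anchors lie in $Z(c)$, and thus
$d_H(\hat p,\hat q)\le8t\eta r(c)$.

Each center has at most one hole piece. Draw $\pi$ as a polygonal curve, whose length
is at most $L$. One of its ends is a center other than $c$, at distance at least
$r(c)$ from $c$. If $c$ has a hole piece, then the curve also comes within
$\eta r(c)$ of $c$, so it has length at least $r(c)/4$ inside the open ball of radius
$r(c)/2$ around $c$. These balls are disjoint. Hence the values $r(c)$ of such
centers sum to at most $4L$.
\end{proof}

We sum over all pieces and use~\eqref{eq:L} and $t\eta=\eps/100$:
\[
d_H(u,v)\le(1+\eta+12t\eta+32t\eta)L
\le(1+0.45\eps)(1+0.08\eps)\,d_{G-F}(u,v)\le(1+\eps)\,d_{G-F}(u,v).
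\]
This proves Lemma~\ref{lem:kernel}.

\section{Distance and Shortest-Path Oracles}\label{sec:oracles}
\subsection{Distance Oracle}
We store the trees, the structure for $D$, and the lists. For a query $(s,s',F)$, we
choose centers with $Y=X=F$, evaluate the $O(k)$ selected nodes, and return the
distance from $s$ to $s'$ in $H(\Lambda_0)$. By Lemma~\ref{lem:eval}, this takes
$O(k^2)$ time. Every edge $ab$ of the kernel has weight at least $d_{G-F}(a,b)$: for
links and safe edges because $X=F$, and for jumps because $G$ is fault-tolerant.
Lemmas~\ref{lem:trees}, \ref{lem:static}, \ref{lem:size} and~\ref{lem:kernel} now
give our first theorem.

\begin{theorem}\label{thm:dist}
Let $G$ be an $f$-fault-tolerant Euclidean $t$-spanner in $\mathbb R^d$ with $n$
vertices and $m$ edges, and let $d$, $t$ and $\eps>0$ be constants. In
$O(m+n\log n)$ time, we can build an oracle of size $O(fn)$ that, given a set $F$ of
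at most $f$ vertices and $s,s'\notin F$, returns a value between $d_{G-F}(s,s')$ and
$(1+\eps)d_{G-F}(s,s')$ in $O(|F|^2+1)$ time.
\end{theorem}

Apart from the coordinates of the points, the oracle occupies $O(fn\log n)$ bits. The
hidden factors in its size and query time are polynomial in $\tau$ and $\Delta$, and
hence in $t/\eps$ for fixed $d$.

\subsection{Shortest-Path Oracle}
Links and safe edges can be expanded into paths directly. We expand jumps by a
recursive procedure $\textsc{Route}(u,v,X)$, whose initial call is
$\textsc{Route}(s,s',F)$.

If $X=\emptyset$, the call reports $P(u,v)$. Otherwise, it builds a kernel in which a
shortest path $Q$ from $u$ to $v$ has weight at most $2t|uv|$, as described below. It
then follows $Q$. For a link, it reports the attached path. For a safe edge $ab$, it
reports $P(a,b)$. For a jump $u'v'$ in $Z(c)$, it calls $\textsc{Route}(u',v',X_c)$,
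where $X_c$ is the part of $X$ in the core of $c$.

The same set $X$ may be passed down through many calls, and we cannot afford to read
it each time. Let $x_0$ be the first vertex of $X$ in a fixed order of $V$, and let
$\delta=\max_{x\in X}|x_0x|$. These are computed only when the set $X$ is first
formed. A call is \emph{thin} if it is not the initial call and
\[
\delta\le\gamma|uv|,\qquad\text{where }\gamma=\eta^2/1280 .
\]
The other calls with $X\ne\emptyset$ are \emph{regular}.

\paragraph{Regular calls.}
We choose centers with $Y=X$, evaluate the selected nodes, and use $H(\Lambda_0)$. By
Lemma~\ref{lem:kernel}, $|Q|\le(1+\eps)d_{G-F}(u,v)\le2t|uv|$.

\paragraph{Thin calls.}
We choose centers with $Y=\{x_0\}$. There are at most three of them, and each has
$r(c)\ge\eta|uv|/8$. Some center $c^*$ has $|x_0c^*|\le\eta r(c^*)/8$. As
$\delta\le\eta r(c^*)/8$, the core of $c^*$ contains $X$, as required. Call a vertex
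\emph{deep} if it lies in $\ball(x_0,3\delta)$. All deep vertices lie in $Z(c^*)$.

Let $\Lambda_1$ be the set of live probes at the selected nodes. If the distance from
$u$ to $v$ in $H(\Lambda_1)$ is at most $2t|uv|$, we use this kernel, having spent
constant time. Otherwise, the call is \emph{expensive}, and we evaluate the selected
nodes. Consider each ordered pair $(A,B)$ of children of a selected node with a
survivor $ab$, where $a\in A$. If $a$ is deep, $\rep(B)$ is live, and
\begin{equation}\label{eq:deep}
D(b,\rep(B))<|bx_0|-\delta ,
\end{equation}
we create a link from $a$ to $\rep(B)$ of weight $|ab|+D(b,\rep(B))$. Its path is $ab$
followed by $P(b,\rep(B))$, which avoids $X$ by~\eqref{eq:deep}. The path is expanded
only if it is reported. Let $\Lambda_2$ consist of $\Lambda_1$ and these links. We
use $H(\Lambda_2)$, in which $|Q|\le2t|uv|$ by Lemma~\ref{lem:kernel} and the next
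lemma. The new links end at $\rep(B)$ rather than at $b$ so that every vertex of
$H(\Lambda_2)$ outside $H(\Lambda_1)$ is deep.

\begin{lemma}\label{lem:thin}
The set $\Lambda_2$ is complete.
\end{lemma}
\begin{proof}
Let $pq$ be as in Definition~\ref{def:link}. Then
$|pq|\ge\beta\mu(p)\ge\beta\eta^2|uv|/8\ge8\delta$. By Lemma~\ref{lem:resolve},
$p\in A$ and $q\in B$ for distinct children $A,B$ of a selected node, both of diameter
at most $\eta|pq|$. If a probe of $(A,B)$ or $(B,A)$ is live, it is an
$\eta$-substitute of $pq$. Suppose that none is live.

Since $A\cup B\subset\ball(u,3t|uv|)$, all failed vertices of $A\cup B$ belong to
$X$. The diameter of $X$ is at most $2\delta<(1-2\eta)|pq|$, so $X$ misses $A$ or
$B$. By symmetry, assume that it misses $B$. Then $\rep(B)$ is live, and the
endpoints $a_0,a_1\in A$ of the probes of $(A,B)$ belong to $X$. The bundle has a
survivor $ab$ because $pq$ is live. By the choice of $a_1$, we have
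$|aa_0|\le|a_1a_0|\le2\delta$, so $a$ is deep. Moreover,
\[
|bx_0|-\delta\ge|ab|-4\delta\ge(1/2-2\eta)|pq|>2t\eta|pq|\ge D(b,\rep(B)).
\]
So the link from $a$ to $\rep(B)$ is created. Its weight is at most
$(1+2\eta+2t\eta)|pq|$, and thus it is an $\eta$-substitute of $pq$.
\end{proof}

\begin{lemma}\label{lem:route}
On an instance $(u,v,X)$, the procedure reports a path from $u$ to $v$ in $G-F$ of
length at most $2t|uv|$. If $X\ne\emptyset$, the length is at most $|Q|$, and every
recursive call $(u',v',X_c)$ satisfies $r(c)\le3t|uv|$ and $|u'v'|\le|uv|/3$.
\end{lemma}
\begin{proof}
We use induction on $|uv|$. If $X=\emptyset$, then $P(u,v)$ has length at most
$2t|uv|$, so it stays in a ball without failures.

Otherwise, let $u'v'$ be a jump of $Q$ in $Z(c)$. We have
$|uu'|,|vu'|\le|Q|\le2t|uv|$. One of $u,v$ is a center other than $c$, so
$r(c)\le2t|uv|+2\eta r(c)$. This gives $r(c)\le3t|uv|$ and
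$|u'v'|\le4\eta r(c)\le|uv|/3$. Therefore $\ball(u',3t|u'v'|)$ lies in
$\ball(u,3t|uv|)$, and its failed vertices belong to $X$. It also lies in
$\ball(c,14t\eta r(c))$, which meets no other core. Hence $(u',v',X_c)$ is an
instance. By induction, the jump is replaced by a path in $G-F$ of length at most
$2t|u'v'|$, which is at most its weight.

The other edges of $Q$ are replaced by paths in $G-X$ no longer than their weights.
The whole output thus avoids $X$ and has length at most $|Q|\le2t|uv|$. It stays in
$\ball(u,2t|uv|)$, so it avoids $F$.
\end{proof}

To bound the time, we group the calls with the same nonempty set $X$ into a
\emph{chain}. If $Q$ uses a jump in $Z(c)$, then the endpoints of this jump are the
only vertices of $Q$ in $Z(c)$. Otherwise, one jump from the first to the last such
vertex would make $Q$ lighter. So a call recurses at most once per hole, and its
children receive disjoint subsets of $X$. Consequently, the sets $X$ form a laminar
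family and there are fewer than $2k$ chains. Each chain is a path in the recursion
tree, along which $|uv|$ drops by a factor of at least $3$ per call.

\begin{lemma}\label{lem:chain}
A chain contains $O(1)$ regular calls and at most three expensive calls.
\end{lemma}
\begin{proof}
Consider a regular call that is neither the initial call nor the last of its chain.
Then $X$ lies in the core of a center $c$ whose hole contains a jump of $Q$. By
Lemma~\ref{lem:route}, $\delta\le\eta r(c)/2\le|uv|$. As the call is not thin,
$|uv|<\delta/\gamma$. Only $O(\log(1/\gamma))$ calls of the chain have $|uv|$ in this
range.

The thin calls of a chain are consecutive. Each has at most one deep terminal,
because $|uv|>6\delta$. Consider a thin call that is not the last of its chain. Its
path $Q$ uses a jump in $Z(c^*)$, whose endpoints are the only vertices of $Q$ in
$Z(c^*)$. So every deep vertex of $Q$ is an endpoint of this jump, and hence a
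terminal of the next call. In particular, the number of deep terminals does not
decrease.

If the call is expensive, this number increases. Indeed, $Q$ is then not a path of
$H(\Lambda_1)$, so it uses a new vertex or a new link. A new vertex is deep and is not
$u$ or $v$. A new link has a deep endpoint, which is incident in $Q$ to both the link
and the jump, and so again is not $u$ or $v$. Hence at most two expensive calls
precede the last call of the chain.
\end{proof}

\begin{lemma}\label{lem:time}
The call $\textsc{Route}(s,s',F)$ takes $O(k^2+\sol)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chain}, there are $O(k)$ regular or expensive calls. We claim that
they have $O(k)$ centers in total. This is clear for the calls with $|C|\le3$. If
$|C|\ge4$, then $|C|-2$ centers belong to $X$, so the cores split $X$ into at least
$|C|-2\ge2$ nonempty parts. Each descendant call works within one part. Repeated
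splitting of $F$ creates fewer than $2k$ parts, which proves the claim.

Thus $O(k)$ nodes are evaluated, in $O(k^2)$ time by Lemma~\ref{lem:eval}. A regular
call spends $O(k|C|)$ further time on its centers, its kernel and the sets $X_c$,
which sums to $O(k^2)$. Any other call spends constant further time; a thin call
passes on either $X$ itself or $\emptyset$. Expanding links and safe edges takes
$O(\sol)$ time in total. Finally, $u$ and $v$ lie in different holes, so $Q$ has an
edge that is not a jump. Every call therefore reports an edge of its own, and there
are at most $\sol$ calls.
\end{proof}

If $F\neq\emptyset$, the initial call is regular, so the output has length at most
$|Q|\le(1+\eps)d_{G-F}(s,s')$. If $F=\emptyset$, the same bound follows from
Lemma~\ref{lem:static}. We obtain the following.

\begin{theorem}\label{thm:path}
Let $G$, $d$, $t$ and $\eps$ be as in Theorem~\ref{thm:dist}. There is an oracle that,
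given a set $F$ of at most $f$ vertices and $s,s'\notin F$, reports a path from $s$
to $s'$ in $G-F$ of length at most $(1+\eps)d_{G-F}(s,s')$ in $O(|F|^2+\sol)$ time.
It can be built either
\textup{(a)} with size $O(fn)$, in $O(m+n\log n)$ time plus the time to build the
failure-free oracle of~\cite{CCLST}, or
\textup{(b)} with size $O(fn+n\log n)$, in $O(n^2\log n)$ time.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}
We show that a distance oracle must be able to decide whether a bundle has a live
edge. Similar encodings of bipartite graphs underlie the lower bounds for
connectivity under vertex failures~\cite{DP,HKNS}. Our graphs must in addition remain
spanners after the failures.

Suppose that $1+\eps<t$. Fix $\kappa$ with $1+\eps<1+2\kappa<t$, and let $R$ be a
sufficiently large constant. On the real line, take a point set $A\subset[0,1]$ and,
for $i=1,\dots,q$, point sets
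\[
B_i\subset[R^i,R^i+1],\qquad W_i\subset[(1+\kappa)R^i,(1+\kappa)R^i+1]
\]
with $|B_i|\le f+1=|W_i|$. Let $W=A\cup W_1\cup\dots\cup W_q$. Join each point of $W$
to the next $f+1$ points of $W$, and make each $B_i\cup W_i$ a clique. This uses
$O(fn)$ edges. Fix $s\in A$ and $s_i\in B_i$, and add any set of \emph{extra edges}
between $A\setminus\{s\}$ and the sets $B_i\setminus\{s_i\}$.

\begin{lemma}\label{lem:gadget}
The resulting graph is an $f$-fault-tolerant $t$-spanner. For any
$F\subseteq(A\cup B_i)\setminus\{s,s_i\}$ with $|F|\le f$, a $(1+\eps)$-approximation
of $d_{G-F}(s,s_i)$ determines whether some extra edge incident to $B_i$ is live.
\end{lemma}
\begin{proof}
After at most $f$ failures, consecutive live points of $W$ are adjacent, so distances
within $W$ are exact. For any other live pair $x,y$, let $i$ be the largest index such
that one of them, say $x$, is in $B_i$. If $y\in B_i\cup W_i$, they are adjacent.
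Otherwise, $|xy|\ge R^i-(1+\kappa)R^{i-1}-1$. Step from $x$ to a live point of $W_i$,
do the same for $y$ if $y\notin W$, and connect the two points within $W$. This path
has length at most $|xy|+2\kappa(R^i+R^{i-1})+4$. The resulting bound on the stretch
tends to $1+2\kappa<t$ as $R$ grows, uniformly in $i$.

If an extra edge at $B_i$ is live, then $d_{G-F}(s,s_i)\le R^i+3$. Otherwise, every
path from $s_i$ to $s$ visits $W_i$, so its length is at least
$(1+2\kappa)R^i-2>(1+\eps)(R^i+3)$.
\end{proof}

In the OuMv problem, we preprocess a Boolean $N\times N$ matrix $M$. We then receive
$N$ pairs $(x,y)$ of Boolean vectors, and must output $x^{\mathsf T}My$ before the
next pair arrives. Henzinger et al.~\cite[Theorem~2.4]{HKNS} showed that, under the
OMv conjecture, this is impossible with polynomial preprocessing time and
$O(N^{3-\alpha})$ total time, for every constant $\alpha>0$.

\begin{theorem}\label{thm:lower}
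Let $t$ and $\eps>0$ be constants with $1+\eps<t$. Consider $(1+\eps)$-approximate
distance oracles for $f$-fault-tolerant Euclidean $t$-spanners with $O(fn)$ edges, in
any dimension $d\ge1$.
\begin{enumerate}
\item For $n\ge8f$, such an oracle needs $\Omega(fn\log(n/f))$ bits in the worst
case, even if the points are available for free.
\item Under the OMv conjecture, no such oracle has polynomial construction time and
query time $O(f^{2-\alpha})$ for a constant $\alpha>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, let $g=\lceil f/2\rceil$, $q=\lfloor n/(8f)\rfloor$ and
$|B_i|=g+1$. Put the remaining points, at least $n/2$ of them, in $A$. Join each
$b\in B_i\setminus\{s_i\}$ to an arbitrary set $S_b\subseteq A\setminus\{s\}$ of size
$g$. For a set $S\subseteq A\setminus\{s\}$ of size $g$, let
$F=S\cup(B_i\setminus\{s_i,b\})$, so that $|F|=2g-1\le f$. An extra edge at $B_i$ is
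live if and only if $S\ne S_b$. By Lemma~\ref{lem:gadget}, the oracle determines all
$gq$ sets $S_b$. It therefore needs
$gq\log_2\binom{|A|-1}{g}=\Omega(fn\log(n/f))$ bits.

For the second part, let $q=1$, $f=2N$, $A=\{s,a_1,\dots,a_N\}$ and
$B_1=\{s_1,b_1,\dots,b_N\}$. Add the extra edge $a_ib_j$ if $M_{ij}=1$. Given $(x,y)$,
let $F=\{a_i:x_i=0\}\cup\{b_j:y_j=0\}$. An extra edge is live if and only if
$x^{\mathsf T}My=1$. So $N$ queries would solve OuMv in $O(N^{3-\alpha}+N^2)$ time.
\end{proof}

\section{Conclusion}
For constant $d$, $t$ and $\eps$ with $1+\eps<t$, the space needed by an approximate
distance oracle for an $f$-fault-tolerant Euclidean $t$-spanner is $\Theta(fn)$ words
when $f\le n^{1-\Omega(1)}$. Under the OMv conjecture, the best query time with
polynomial preprocessing is quadratic in $f$, up to subpolynomial factors. Reporting a
path costs only constant additional time per vertex.

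Three questions remain. The first is whether the path oracle of size $O(fn)$ can be
built in near-linear time; by Theorem~\ref{thm:path}(a), it suffices to settle the
failure-free case. The second is the best dependence on $t$ and $\eps$, which we have
not optimized. The third is whether space can be saved for point sets of polynomial
spread, since the instances in our space lower bound have spread exponential in $n/f$.

\end{document}
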